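\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmM}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Prescribed phase transitions for pair interactions]{Prescribed phase transitions for one-dimensional pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be the potential of a summable, translation invariant pair interaction on a full shift. The set of $\beta>0$ at which $\beta\mapsto P_{\rm top}(\beta\phi)$ is not differentiable is countable and bounded away from zero. We prove that over an alphabet with at least four symbols there is no other restriction: every such set, even one that is dense in a half-line, is exactly the set of first-order phase transitions of a summable pair interaction. Over two or three symbols the same holds for interactions whose terms involve at most four sites. Earlier constructions with prescribed transitions produce potentials that are merely continuous. Here every equilibrium state, at every positive temperature, is a Gibbs measure.
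\end{abstract}

\maketitle

\section{Introduction}

A system undergoes a first-order phase transition when equilibrium states with different entropies coexist at one temperature. In one dimension this requires forces of long range. Consider a pair interaction, that is, a potential of the form
\[
\phi(x)=\sum_{n\ge0}\varphi_n(x_0,x_n),\qquad \sum_{n\geq 0}\|\varphi_n\|_\infty<\infty,
\]
on a full shift. If $\sum n\|\varphi_n\|_\infty<\infty$, the equilibrium state is unique at every temperature \cite{Ru1}. For slower decay, coexistence was established by Dyson \cite{Dy}, Israel \cite{I1}, and Fr\"ohlich and Spencer \cite{FS}. First-order transitions in the temperature were obtained by Biskup, Chayes and Crawford \cite{BCC}. These results show that a transition occurs, but do not describe which sets of temperatures can arise. Van Enter and Shlosman \cite{ES} found a model with infinitely many first-order transitions, with continuous spins and in dimension at least two.

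For general continuous potentials the possible sets are well understood. Kucherenko, Quas and Wolf \cite{KQW} constructed, for any increasing sequence in $[\alpha,\infty)$ with $\alpha>0$, a potential on the full $2$-shift whose transitions in $[\alpha,\infty)$ are exactly the terms of the sequence. Kucherenko and Quas \cite{KQ} went on to prescribe the pressure function on $(\alpha,\infty)$, which allows any countable set of transitions there. Hou, Lin and Tian \cite{HLT} recently characterized the pressure functions on the whole line. Arbieto, Britto and Rego \cite{ABR} placed finitely many transitions at given temperatures in systems with weak hyperbolicity.

These constructions use freedom that the interactions of statistical mechanics do not have. In \cite{KQW,KQ,ABR} the equilibrium states are forced onto proper closed invariant sets, whereas Gibbs measures have full support. In \cite{HLT} the potential comes from an abstract selection theorem. It is known that the space of all continuous potentials admits behavior that is impossible for summable interactions; see \cite{EFS}. So it is natural to ask whether arbitrary sets of transitions are an artifact of working in this large space.

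In this paper we show that they are not. As in \cite{KQW}, we say that $\phi$ has a \emph{phase transition} at $\beta_0$ if $\beta\mapsto P_{\rm top}(\beta\phi)$ is not differentiable at $\beta_0$. An interaction has \emph{order} $r$ if each of its terms involves at most $r$ sites, so pair interactions are those of order $2$. Precise definitions are in Section \ref{sec:prelim}.

\begin{thmM}
Let $X$ be the two-sided full shift on $d\ge2$ symbols. Put $r=2$ if $d\ge4$, and $r=4$ if $d\le3$. For a set $S\subset(0,\infty)$ the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is at most countable and bounded away from zero;
\item[(ii)] there is a summable interaction of order $r$ whose potential has a phase transition at $\beta>0$ if and only if $\beta\in S$.
\end{itemize}
\end{thmM}

For example, there is a pair interaction on four symbols whose phase transitions are exactly the rational numbers $\beta\ge1$. On two symbols the theorem strengthens part (i) of the Main Theorem of \cite{KQW} in three ways. The set is arbitrary, the whole range $\beta>0$ is controlled, and the potential comes from a summable four-spin interaction. Our potentials have fully supported equilibrium states and analytic pressure at high temperature, as conjectured in \cite{KQW} for the potentials built there. The freezing in part (ii) of that theorem cannot occur in our class (Corollary \ref{cor:gibbs}).

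We do not know whether $r=2$ suffices for $d=2$ or $d=3$. Our proof uses three independent observables, and these can be functions of a single site only when $d\ge4$. The proof gives no rate of decay beyond summability. It also does not exclude higher-order transitions, or coexistence of states of equal entropy, outside $S$.

The interaction is a limit of finite-range interactions with a quadratic mean-field term. At each step the mean-field term is replaced by a Kac interaction, in the sense of Lebowitz and Penrose \cite{LP}, and a much weaker mean-field term is added. Such hierarchies of scales go back to Dyson \cite{Dy}. The variational problems involved belong to the nonlinear thermodynamic formalism \cite{BKL,BPL}, and the persistence of coexistence along sets of finite codimension is a theme of Ruelle \cite{Ru3}. The main difficulty is to remove the unwanted transitions while keeping the wanted ones. We do this by putting the coexisting phases in general position, using perturbations modeled on the ring diagrams of the random phase approximation.

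\section{Preliminaries}\label{sec:prelim}

\subsection{Thermodynamic Formalism.}
Let $\cA$ be an alphabet with $d\ge2$ symbols, let $T$ be the shift on $X=\cA^\bZ$, and let $\cM$ be the space of invariant probability measures with the weak$^*$ topology. We write $\mu(g)=\int g\,d\mu$. The entropy $h:\cM\to[0,\log d]$ is affine and upper semi-continuous. The pressure is
\[
P_{\rm top}(\phi)=\max_{\mu\in\cM}\big(h(\mu)+\mu(\phi)\big),
\]
and the measures attaining the maximum are the equilibrium states of $\phi$.

A function is \emph{local} if it depends on finitely many coordinates. We use the following standard consequences of the transfer matrix method (see \cite{Ru2}). A local potential $\psi$ has a unique equilibrium state $\mu_\psi$. It is a fully supported mixing Markov measure, and it depends analytically on $\psi$ in any finite-dimensional space of local functions. If $Z$ and $V$ are local and $\kappa$ denotes the joint cumulant with respect to $\mu_\psi$, then
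\begin{equation}\label{eq:taylor}
\frac{d^l}{dt^l}\Big|_{t=0}\mu_{\psi+tV}(Z)=\sum_{i_1,\dots,i_l\in\bZ}\kappa(Z,V\circ T^{i_1},\dots,V\circ T^{i_l}).
\end{equation}
For fixed local $g_1,\dots,g_l$ there are $C,c>0$ with
\begin{equation}\label{eq:decay}
|\kappa(g_1\circ T^{i_1},\dots,g_l\circ T^{i_l})|\le Ce^{-c\diam\{i_1,\dots,i_l\}}.
\end{equation}
Since the spectral gap of the transfer matrix is stable, \eqref{eq:decay} holds uniformly for $\psi$ in a complex neighborhood of any compact subset of such a finite-dimensional space.

\subsection{Symbolic Spaces and Interactions.}
A \emph{summable interaction of order $r$} is a family $\Phi=(\Phi_\Lambda)$, indexed by the sets $\Lambda\subset\bZ$ with $\min\Lambda=0$ and $|\Lambda|\le r$, such that $\Phi_\Lambda:X\to\bR$ depends only on the coordinates in $\Lambda$ and
\[
\|\Phi\|=\sum_\Lambda\|\Phi_\Lambda\|_\infty<\infty.
\]
These form a Banach space. The \emph{potential} of $\Phi$ is $\phi=\sum\Phi_\Lambda$, and we write $\mu(\Phi)=\mu(\phi)$. A finite sum of functions, each depending on at most $r$ coordinates, is regarded as an interaction of finite range by shifting each term. This does not change its integrals. From now on $r$ is as in the Main Theorem.

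We name two of the symbols $1$ and $-1$ and call the others neutral. Let $s(x)=x_0$ if $x_0=\pm1$ and $s(x)=0$ otherwise, and let $s_n=s\circ T^n$. Define
\[
w=(w_1,w_2)=
\begin{cases}
(s_{-1}s_1,\ s_{-2}s_2)&\text{if }d=2,\\
(s_0^2,\ s_{-1}s_1)&\text{if }d=3,\\
(s_0^2,\ \mathbf 1_{\{x_0=e\}})&\text{if }d\ge4,
\end{cases}
\]
where $e$ is a fixed neutral symbol, and put $v=(s,w_1,w_2)$. Each component of $v$ is bounded by $1$ and depends on at most $r/2$ coordinates. The convex set $\{\mu(v):\mu\in\cM\}\subset\bR^3$ has nonempty interior $\Omega$. To see this, evaluate $v$ on the fixed points, the orbit of $(1,1,-1,-1)^\infty$ and the uniform Bernoulli measure. Hence, for local $\psi$, the function $b\mapsto P_{\rm top}(\psi+b\cdot v)$ has positive definite Hessian, and its gradient $b\mapsto\mu_{\psi+b\cdot v}(v)$ is an analytic diffeomorphism of $\bR^3$ onto $\Omega$.

Let $\iota:X\to X$ reverse a sequence and exchange the symbols $1$ and $-1$. Then $s\circ\iota=-s$ and $w\circ\iota=w$, and $\iota$ acts on $\cM$ preserving entropy. We denote by $\cB$ the space of finite-range interactions $\Phi$ of order $r$ such that $\iota\mu(\Phi)=\mu(\Phi)$ for all $\mu\in\cM$.

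\subsection{Mean-field Models.}
A \emph{model} is a pair $M=(\Phi,Q)$, where $\Phi\in\cB$ and $Q(s,w)=qs^2+Q_0(w)$ is a quadratic form of any signature. Let $\|Q\|$ be the sum of the absolute values of its coefficients. Distances between models are measured in the norm $\|\Phi\|+\|Q\|$, with no bound on the range. For $W\in\cB$ we write $M+W=(\Phi+W,Q)$.

It is convenient to use the temperature $\tau=1/\beta$ and to allow $\tau=0$. Put
\[
F_\tau(\mu)=\tau h(\mu)+\mu(\Phi)+Q(\mu(v)),\qquad f(\tau)=\max_{\mu\in\cM}F_\tau(\mu),
\]
and let $E(\tau)$ be the compact set of \emph{maximizers}. The function $f$ is convex, and $f(\tau)=\tau P_{\rm top}(\phi/\tau)$ when $Q=0$ and $\tau>0$. Upper semi-continuity of the entropy gives the following.
\begin{itemize}
\item[(C)] Suppose that $M_n\to M$, $\tau_n\to\tau$, and $\mu_n$ is a maximizer for $M_n$ at $\tau_n$ with $\mu_n\to\mu$. Then $\mu\in E(\tau)$, and $h(\mu_n)\to h(\mu)$ if $\tau>0$.
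\end{itemize}
It follows that for $\tau>0$ the \emph{jump} $J(\tau)=f'(\tau+)-f'(\tau-)$ is the largest difference between the entropies of two elements of $E(\tau)$.

Let $\tau>0$ and $y=(y_0,y_1,y_2)\in\Omega$. There is a unique $b$ for which the equilibrium state of $(\phi+b\cdot v)/\tau$ has $\mu(v)=y$, and this measure maximizes $F_\tau$ subject to $\mu(v)=y$. Changing the sign of $y_0$ replaces it by its image under $\iota$. We therefore use the coordinates
\[
p=(\tau,z,y_1,y_2),\qquad z=y_0^2,
\]
which range over a relatively open subset $\cP$ of the half-space $\{z\ge0\}$. We write $\mu_p$ for either of the corresponding measures. The functions $\Psi(p)=F_\tau(\mu_p)$ and $\mu_p(W)$, for $W\in\cB$, are analytic on $\cP$, including at $z=0$, because they are even and analytic in $y_0$. We have $\partial_\tau\Psi=h(\mu_p)$, and the derivative of $\Psi(p)$ with respect to $\Phi$ in the direction $W$ is $\mu_p(W)$.

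Differentiating $F_\tau$ along segments shows that a maximizer $\mu$ at $\tau>0$ is the equilibrium state of $(\phi+\nabla Q(\mu(v))\cdot v)/\tau$. So it is of the form $\mu_p$. We call the set $\{\mu,\iota\mu\}$, or the point $p$, a \emph{phase}. Every phase satisfies the \emph{critical point equations}
\[
\partial_{y_1}\Psi=\partial_{y_2}\Psi=0,\qquad\text{and}\qquad\partial_z\Psi=0\ \text{ if }z>0.
\]

\section{Proof of the Main Theorem}

The substance of the Main Theorem is that (i) implies (ii). The converse is classical and is recalled at the end of this section.

\begin{theorem}\label{main}
Let $S\subset(0,\infty)$ be at most countable and bounded away from zero. Then there is a summable interaction of order $r$ whose pressure function fails to be differentiable on $(0,\infty)$ exactly at the points of $S$.
\end{theorem}

If $S$ is empty we take $\Phi=0$. Otherwise let $\tau_0=1/\inf S$, and list the reciprocals of the elements of $S$, without repetition, as $\tau_1,\tau_2,\dots$.

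We build a sequence of models with jumps at more and more of the $\tau_j$. Throughout, the symmetry $\iota$ is kept broken on $[0,\tau_0]$. This allows arbitrarily weak forces to create a new transition, by arranging the two symmetric states in different patterns (Lemma \ref{lem:create}). Unwanted jumps are removed by a quadratic form in $w$ that is concave in the direction of the unwanted jump and convex in the directions of the wanted ones (Lemma \ref{lem:remove}).

We call a model \emph{$k$-admissible} if it has the following two properties.
\begin{itemize}
\item[(A1)] $\mu(s)\ne0$ for all $\mu\in E(\tau)$ and all $\tau\in[0,\tau_0]$.
\item[(A2)] There are $W_1,\dots,W_k\in\cB$ such that, for each $j\le k$, the set $E(\tau_j)$ is the union of two nonempty closed sets $E_j^-$ and $E_j^+$ with
\[
(\nu-\mu)(W_j)>\sum_{i\ne j}|(\nu-\mu)(W_i)|,\qquad |h(\nu)-h(\mu)|>\delta_j
\]
for all $\mu\in E_j^-$ and $\nu\in E_j^+$.
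\end{itemize}
The interaction $W_j$ and the number $\delta_j>0$ are chosen when the $j$th transition is created and are never changed afterwards. Until $\delta_j$ has been chosen we put $\delta_j=-1$.

An admissible model is \emph{regular} if each $E_j^\pm$ is a single phase, and the two phases at $\tau_j$ differ both in entropy and in the value of $\mu(w)$. We then denote the difference of these values of $\mu(w)$ by $\Delta_j\in\bR^2\setminus\{0\}$. We write $\lambda\cdot W=\sum\lambda_jW_j$.

Exact coexistence will always come from the following \emph{covering principle}. Suppose that for each $j$ a box $\prod[-\rho_j,\rho_j]$ is the union of closed sets $C_j^-$ and $C_j^+$, where $C_j^\pm$ contains the face $\lambda_j=\pm\rho_j$. Then some point lies in all the sets $C_j^\pm$. This follows by applying the Poincar\'e--Miranda theorem to the functions $\dist(\lambda,C_j^-)-\dist(\lambda,C_j^+)$.

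\begin{lemma}\label{lem:tune}
Let $M$ be $k$-admissible and $\rho>0$. If $\tilde M$ is close enough to $M$, then $\tilde M+\lambda\cdot W$ is $k$-admissible for some $\lambda\in[-\rho,\rho]^k$.
\end{lemma}

\begin{proof}
Choose closed neighborhoods $U_j^\pm$ of $E_j^\pm$ on which the first inequality in (A2) holds with a margin $c>0$. By (C), every model near $M$ satisfies (A1) and has its maximizers at $\tau_j$ in $U_j^-\cup U_j^+$. Moreover, a maximizer in $U_j^-$ and one in $U_j^+$ satisfy the entropy inequality.

We may assume that $\rho$ is small. If $\lambda_j=\rho$, then in $M+\lambda\cdot W$ an element of $E_j^+$ has a value exceeding that of any element of $U_j^-$ by at least $c\rho$. So if $\tilde M$ is within $c\rho/3$ of $M$, all maximizers of $\tilde M+\lambda\cdot W$ at $\tau_j$ lie in $U_j^+$. The case $\lambda_j=-\rho$ is symmetric. Now apply the covering principle to the sets of $\lambda$ for which some maximizer at $\tau_j$ lies in $U_j^\pm$. These sets are closed by (C).
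\end{proof}

The next two lemmas show that small perturbations in $\cB$ can act independently on different phases. Let $\cU$ be the span of $w_1$, $w_2$ and $s_1-s_{-1}$. For $u\in\cU$ we have $u\circ\iota=u$, and so $u\,(u\circ T^n)\in\cB$. Fix a model. For $u\in\cU\cup\{s\}$ let $C_u(n)=\Cov_{\mu_p}(u,u\circ T^n)$, and let $\hat C_u(\theta)$ be its Fourier transform. Define functions on $\cP$ by
\[
G_{u,m,n}(p)=\tau^{-m}\,C_u^{*(m+1)}(n),\qquad u\in\cU,\ m\ge0,\ n\in\bZ,
\]
where $C_u^{*(m+1)}$ is the $(m+1)$-fold convolution on $\bZ$.

\begin{lemma}\label{lem:jets}
At any finite set of points of $\cP$, the values and first derivatives of a linear combination of the functions $G_{u,m,n}$ can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Put $\beta=1/\tau$ and $\chi_{u,\theta}(p)=\beta\hat C_u(\theta)$. We first show that these functions, for $u\in\cU$, separate points and tangent vectors. They determine the numbers $\beta C_u(n)$. Since $\hat C_{s_1-s_{-1}}=4\sin^2\theta\,\hat C_s$, they also determine the numbers $\beta C_s(n)$. The same is true of derivatives. So it suffices to recover $p$ smoothly from these numbers.

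If $d\ge4$, put $y_3=1-y_1-y_2>0$. The variances of $w_1$, $w_2$ and $w_1+w_2$ give $\beta y_1y_2$, $\beta y_1y_3$ and $\beta y_2y_3$, and hence $y_1$, $y_2$ and $\beta$. Then $C_s(0)=y_1-z$ gives $z$.

If $d=2$, then $C_s(0)=1-z$, $C_s(2)=y_1-z$, $C_s(4)=y_2-z$ and $C_{w_1}(0)=1-y_1^2$. The ratio $C_{w_1}(0)/(C_s(0)-C_s(2))$ gives $y_1$, and $\beta$, $z$ and $y_2$ follow.

If $d=3$, then
\[
C_s(0)-C_s(2)=y_1-y_2>0,\quad C_{w_2}(0)-C_{w_1}(2)=y_1^2-y_2^2,\quad C_{w_1}(0)=y_1(1-y_1).
\]
Ratios give $c=y_1+y_2\in(0,2)$ and $(2y_1-c)/(y_1(1-y_1))$. The latter has positive derivative in $y_1$, because $2y_1^2-2cy_1+c>0$. So we obtain $y_1$, $y_2$ and $\beta$, and then $z$ from $C_s(0)=y_1-z$.

Now suppose that $\sum_i\big(c_iG(p_i)+\partial_{\xi_i}G(p_i)\big)=0$ for all $G=G_{u,m,n}$, where the $p_i$ are distinct and the $\xi_i$ are vectors. Taking the Fourier transform in $n$, we see that the relation holds for $G=\tau\chi_{u,\theta}^{m+1}$. It therefore holds for $G=\tau P(\chi_{u,\theta})$ whenever $P$ is a polynomial with $P(0)=0$.

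By analyticity, the numbers $\chi_{u,\theta}(p_i)$ are distinct and nonzero for a dense set of $(u,\theta)$. For such $(u,\theta)$, Hermite interpolation gives $\partial_{\xi_i}\chi_{u,\theta}(p_i)=0$ and $(c_i\tau+\partial_{\xi_i}\tau)(p_i)=0$ for each $i$. By continuity the first equation holds for all $(u,\theta)$. Hence $\xi_i=0$, and then $c_i=0$.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $G_i=G_{u_i,m_i,n_i}$ for $i=1,\dots,D$, and let $W_1,\dots,W_k\in\cB$. There are $V_R,Y_{1,R},\dots,Y_{D,R}\in\cB$, with $\|V_R\|\to0$ as $R\to\infty$, that have the following property. Whenever $\lambda_R\to0$, the functions $p\mapsto\mu_p(Y_{i,R})$, computed for $\Phi+V_R+\lambda_R\cdot W$, converge to $G_i$ in $C^1$ on compact subsets of $\cP$.
\end{lemma}

\begin{proof}
Let $B=2\max m_i+2$ and $R_i=B^iR$ for $i=1,\dots,D+1$. Put
\[
V=\sum_{i=1}^Du_i\,(u_i\circ T^{R_i}),\qquad Z_i=u_i\,(u_i\circ T^{m_iR_i+n_i})-u_i\,(u_i\circ T^{R_{D+1}}).
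\]
Let $\psi=(\phi+\lambda\cdot W+b\cdot v)/\tau$, with $(\tau,b,\lambda)$ in a compact set on which $\tau>0$. We expand $\mu_{\psi+tV/\tau}(Z_i)$ in powers of $t$.

\emph{The coefficients.} Fix $l\le m_i$. Insert $V$, and one of the two products in $Z_i$, into \eqref{eq:taylor} and expand by multilinearity. Each argument of the cumulant is then a product of two factors, which we regard as an edge joining them. Its length is the shift between the factors. Call the edge coming from $Z_i$ marked.

By the Leonov--Shiryaev formula \cite{LS}, the cumulant is a sum over partitions of the $2l+2$ factors into blocks. The sum runs over those partitions for which the graph with the blocks as vertices is connected, and each term is the product of the cumulants of the blocks.

Fix a partition and the types of the edges, and sum over the positions of the unmarked edges. Let $\ell$ be the sum of the diameters of the blocks. By connectedness, the number of positions with a given $\ell$ is $O((1+\ell)^l)$. So by \eqref{eq:decay} the sum converges absolutely, and the part with $\ell\ge R/2$ is $O(e^{-cR})$.

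If the marked edge is a bridge of the graph, everything on one side of it can be translated without changing the cumulants. The sum is then independent of the length of the marked edge, and the contributions of the two products in $Z_i$ cancel.

Otherwise the marked edge lies on a cycle, possibly a loop. Its length then differs by at most $\ell$ from a sum of at most $l$ terms $\pm R_1,\dots,\pm R_D$. By the choice of $B$, for large $R$ this forces $\ell\ge R/2$, with one exception. In the exception the marked length is $m_iR_i+n_i$, we have $l=m_i$, and the rest of the cycle consists of $m_i$ edges of length $R_i$, all traversed forwards. There are $m_i!$ such partitions. All their blocks are pairs, and each of these partitions contributes $C_{u_i}^{*(m_i+1)}(n_i)$.

Thus the coefficient of $t^l$ is $O(e^{-cR})$ for $l<m_i$. For $l=m_i$ it is $\tau^{-m_i}C_{u_i}^{*(m_i+1)}(n_i)+O(e^{-cR})$, with covariances taken in $\mu_\psi$. These estimates hold on a fixed complex neighborhood of the parameter set, and so they hold for derivatives in $(\tau,b,\lambda)$ as well.

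\emph{The remainder.} After a shift, all the functions involved depend on the first $O(R)$ nonnegative coordinates. Let $\cL$ be the normalized transfer operator of a real $\psi$, acting on functions of these coordinates with the supremum norm. For some $n=O(R)$ the operator $\cL^n$ is within $1/10$ of the projection $g\mapsto\mu_\psi(g)$. For small $c$, a complex change of the potential of size at most $c/R$ changes $\cL^n$ by at most $1/10$, and so leaves a simple isolated eigenvalue near $1$.

Hence the pressure extends analytically to such perturbations and changes by $O(1/R)$. Integrals against the equilibrium state are derivatives of the pressure. By Cauchy's estimates, $\mu_{\psi+tV/\tau}(Z_i)$ and $\mu_{\psi+tV/\tau}(v)$ are therefore analytic and bounded when $t$ and the change in $(\tau,b,\lambda)$ are at most $c'/R$. So for $|t|\le c'/2R$ the Taylor remainder after order $m_i$ is $O((|t|R)^{m_i+1})$, and each derivative in $(\tau,b,\lambda)$ costs a further factor $O(R)$.

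Take $t=e^{-\sqrt R}$, $V_R=tV$ and $Y_{i,R}=t^{-m_i}Z_i$. Then the expectations of $Y_{i,R}$ and of $v$ converge with all derivatives in $(\tau,b)$. By the inverse function theorem, the former also converge with all derivatives in $(\tau,y)$, and the limit is $G_i$. These functions are even in $y_0$, so they converge in $C^1$ in the coordinates $p$.
\end{proof}

We can now put the phases in general position without disturbing the wanted transitions. Distances between phases are measured in $\cP$.

\begin{lemma}\label{lem:generic}
Let $M$ be $k$-admissible and $\delta>0$. Let a point $\tau_*$ and a compact set $I$ be given in $(0,\infty)\setminus\{\tau_1,\dots,\tau_k\}$. Arbitrarily close to $M$ there is a regular $k$-admissible model, with the same $Q$, such that:
\begin{enumerate}
\item there is only one phase at $\tau_*$;
\item if two phases at some $\tau\in I$ are at distance at least $\delta$, then there is no third phase at $\tau$, and the difference $\Delta$ of their values of $\mu(w)$ is nonzero and is not parallel to any $\Delta_j$.
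\end{enumerate}
\end{lemma}

\begin{proof}
By (C) there is a compact set $K\subset\cP$ whose relative interior contains all phases, of all models near $M$, at temperatures in $I\cup\{\tau_*,\tau_1,\dots,\tau_k\}$. Let $U_j^\pm$ be as in the proof of Lemma \ref{lem:tune}. We decrease $\delta$ so that, for models near $M$, the phases in $U_j^-$ are $\delta$-apart from those in $U_j^+$. We also require each $\tau_j$ to be $\delta$-apart from $I$, from $\tau_*$ and from the other $\tau_i$, $1\le i\le k$.

Call a set of at most $2k+2$ points of $K$ \emph{separated} if their mutual distances exceed $\delta/2$. Say that a finite list of functions \emph{interpolates} if, for every separated set, its linear combinations can take
\begin{itemize}
\item[(a)] arbitrary values and first derivatives at these points;
\item[(b)] arbitrary values at these points and at any one other point of $K$.
\end{itemize}

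We claim that there is a finite list $G_1,\dots,G_D$ of functions $G_{u,m,n}$ such that every list sufficiently $C^1$-close to it near $K$ interpolates. If not, take longer and longer initial segments of a dense sequence of the functions $G_{u,m,n}$, together with closer and closer approximations that fail to interpolate. Each failure is a linear relation. In case (b), write it in terms of the values at the separated points and the difference quotient between the extra point and the nearest of them. Normalize the coefficients and pass to a subsequence along which points and coefficients converge. The difference quotient tends either to a difference quotient involving a new point or to a nonzero directional derivative. We obtain a nontrivial relation satisfied by all $G_{u,m,n}$, contrary to Lemma \ref{lem:jets}.

By Lemmas \ref{lem:ring} and \ref{lem:tune} there are an admissible model $M_1=M+V_R+\lambda_R\cdot W$, as close to $M$ as we like, and $Y_1,\dots,Y_D\in\cB$ for which the functions $\mu_p(Y_i)$ interpolate. By continuity they also interpolate for each model
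\[
M_1+\lambda\cdot W+\xi\cdot Y,\qquad(\lambda,\xi)\in\cO,
\]
where $\cO$ is a small ball about the origin of $\bR^{k+D}$. By Lemma \ref{lem:tune}, for every small $\xi$ there is a point $(\lambda,\xi)\in\cO$ whose model is admissible, with $E_j^\pm\subset U_j^\pm$. So these admissible parameters cannot be covered by countably many manifolds of dimension less than $D$. It remains to show that those violating the conclusion can be covered in this way.

For a violating parameter, choose one phase from each $E_j^\pm$, together with the further phases involved in the violation. These points satisfy the critical point equations. They also satisfy the \emph{value equations}, which say that $\Psi$ takes equal values at those points that have the same temperature. Fix which condition is violated and which points have $z=0$. Let the parameters and the remaining coordinates of the points vary, keeping the temperatures $\tau_j$ and $\tau_*$ fixed, and keeping the points distinct and, where they were separated, separated.

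The solutions form a real analytic set. It is a countable union of analytic manifolds, on each of which the projection to $\cO$ has constant rank. So it suffices to show that the projections of tangent vectors lie in a subspace of codimension at least $k+1$.

Suppose first that there is a third phase at some $\tau_j$, a second phase at $\tau_*$, or a third phase at some $\tau\in I$ as in (2). There are then $k+1$ value equations in the first two cases and $k+2$ in the last. Differentiate them. By the critical point equations the variations of the points drop out, except for that of $\tau$ in the last case. By (b) the differentials in $\xi$ are linearly independent. This gives codimension at least $k+1$.

In the remaining cases all the points are separated. Let $n$ be the number of their free coordinates, counting $\tau$ once if a pair with $\tau\in I$ is present. The critical point and value equations number $n+k$, and by (a) their differentials in $\xi$ are independent. Equality of the entropies at some $\tau_j$ is one more equation independent of these, again by (a), since $h(\mu_p)=\partial_\tau\Psi$. Each of the conditions $\Delta_j=0$, $\Delta=0$ and $\det(\Delta,\Delta_j)=0$ confines the points to finitely many manifolds of dimension less than $n$. In every case the number of independent equations exceeds the dimension available to the points by at least $k+1$, as required.
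\end{proof}

We next replace the mean-field term by a Kac interaction. Write $A_Lg=\frac1L\sum_{i=0}^{L-1}g\circ T^i$, and for a model $M=(\Phi,Q)$ put
\[
\Phi^L=\Phi+Q(A_Lv)\in\cB,\qquad H_\tau(\mu)=\tau h(\mu)+\mu(\Phi^L).
\]
Note that $\|\Phi^L-\Phi\|\le\|Q\|$. In the following lemma $g$ is any fixed local function, and the error terms are uniform in the measures and for bounded $\tau$.

\begin{lemma}\label{lem:kac}
\begin{enumerate}
\item For each $\mu\in\cM$ there is a map $x\mapsto\nu_x\in\cM$ with finitely many values such that $A_Lv(x)=\nu_x(v)+O(L^{-1/2})$ for $\mu$-almost every $x$. Its distribution $\pi_L$ under $\mu$ satisfies
\[
\mu(g)=\int\nu(g)\,d\pi_L+O(L^{-1/2}),\qquad H_\tau(\mu)\le\int F_\tau\,d\pi_L+O(L^{-1/2}).
\]
\item For each $\nu\in\cM$ there is $\nu^L\in\cM$ such that $\nu^L(g)-\nu(g)$ and $\Var_{\nu^L}(A_Lv)$ are $O(L^{-1/2})$, and $H_\tau(\nu^L)\ge F_\tau(\nu)-O(L^{-1/2})$.
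\item Suppose that $L\to\infty$, $\tau_L\to\tau$ and $H_{\tau_L}(\mu_L)\to f(\tau)$. Along a subsequence, the distributions $\pi_L$ associated with $\mu_L$ converge to a probability measure $\pi$ on $E(\tau)$. Moreover $\mu_L\to\int\nu\,d\pi$, and $h(\mu_L)\to\int h\,d\pi$ if $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), divide the words of length $L$ into $O(L^{3/2})$ classes, on each of which $A_Lv$ oscillates by $O(L^{-1/2})$. For each class of positive measure, concatenate independent words distributed according to $\mu$ conditioned on the class, and average over the $L$ shifts. Let $\nu_x$ be the measure obtained from the class of $x_0\cdots x_{L-1}$. Then $\nu_x(g)$ is within $O(1/L)$ of the conditional mean of $A_Lg$ on the class. The Shannon entropy of $x_0\cdots x_{L-1}$ is at least $Lh(\mu)$ and at most $L\int h\,d\pi_L+O(\log L)$. All the assertions of (1) follow.

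For (2), concatenate independent words of length $\lfloor\sqrt L\rfloor$ distributed according to $\nu$, and average over the shifts. Then $h(\nu^L)\ge h(\nu)$, and local averages change by $O(L^{-1/2})$. A window of length $L$ contains about $\sqrt L$ independent words, which gives the bound on the variance. Since $Q$ is quadratic, $\nu^L(Q(A_Lv))=Q(\nu(v))+O(L^{-1/2})$.

For (3), part (1) and upper semi-continuity give $f(\tau)\le\int F_\tau\,d\pi$, so $\pi$ is carried by $E(\tau)$. By (1) again, $\mu_L\to\int\nu\,d\pi$ and $\mu_L(\Phi^L)\to\int(F_\tau-\tau h)\,d\pi$. This implies the convergence of the entropies when $\tau>0$.
\end{proof}

We call $\tilde M=(\tilde\Phi,\tilde Q)$ an \emph{$\epsilon$-successor} of $M$ if
\[
\|\tilde\Phi-\Phi\|+\|\tilde Q\|<\|Q\|+\epsilon\qquad\text{and}\qquad|\tilde f-f|<\epsilon\ \text{ on }[0,1/\epsilon].
\]
Models close to $M$ are $\epsilon$-successors. An $\epsilon'$-successor of an $\epsilon$-successor is an $(\epsilon+\epsilon')$-successor.

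Let $M$ be regular and $k$-admissible, and put $\eta=L^{-1/4}$. We shall use the models
\begin{equation}\label{eq:step}
M_{L,\lambda}=\big(\Phi^L+\eta(U+\lambda\cdot W),\ \eta Q'\big),\qquad\lambda\in[-\rho,\rho]^k,
\end{equation}
where $Q'$ is fixed, and $U\in\cB$ may depend on $L$ but has bounded norm. By Lemma \ref{lem:kac} they are $\epsilon$-successors of $M$ for large $L$, and part (3) applies to any sequence of their maximizers at convergent temperatures. We fix $\rho$ so large that the following holds.
\begin{itemize}
\item[(B)] If $\mu_L$ are maximizers at $\tau_j$ and $\lambda_j=\rho$, then the limit $\pi$ is not carried by $E_j^-$. If $\lambda_j=-\rho$, it is not carried by $E_j^+$.
\end{itemize}
Indeed, suppose that $\lambda_j=\rho$ and $\pi$ is carried by $E_j^-$, and let $\nu\in E_j^+$. The value of $\nu^L$ exceeds that of $\mu_L$ by at least $\eta(c\rho-2\|U\|-2\|Q'\|-o(1))$, where $c$ is the margin in (A2). This is positive for large $\rho$. The other case is symmetric.

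\begin{lemma}\label{lem:keep}
Let $M$ be regular and $k$-admissible. Let $U=0$ and $Q'=\gamma s^2+Q_0'(w)$, where $\gamma>0$ and $Q_0'(\Delta_j)>0$ for all $j\le k$. For every large $L$ there is $\lambda$ for which $M_{L,\lambda}$ is $k$-admissible.
\end{lemma}

\begin{proof}
Let $\mu_L$ be maximizers of $M_{L,\lambda}$ at temperatures $\tau_L\to\tau\le\tau_0$, where $\lambda$ depends on $L$ and converges. In the distribution $\pi_L$, replace $\nu$ by $\iota\nu$ whenever $\nu(s)<0$, and form the corresponding mixture of the measures $\nu^L$. Comparing it with $\mu_L$ gives
\[
\mu_L(s)^2\ge\Big(\int|\nu(s)|\,d\pi_L\Big)^2-o(1).
\]
By Lemma \ref{lem:kac}(3) and (A1) for $M$, the right side stays away from zero. So (A1) holds for large $L$ and all $\lambda$.

Now let $\tau_L=\tau_j$. Comparison with mixtures of the $\nu^L$, for $\nu\in E(\tau_j)$, shows that $\pi$ maximizes
\[
\int\lambda\cdot\nu(W)\,d\pi+Q'\Big(\int\nu(v)\,d\pi\Big)
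\]
among probability measures on $E(\tau_j)$. At a maximum all the values $\nu(s)$ have the same sign. With the signs aligned, the expression is a strictly convex function of $\pi(E_j^+)$, because $Q_0'(\Delta_j)>0$. So $\pi$ is carried by $E_j^-$ or by $E_j^+$.

Thus for large $L$ every maximizer at $\tau_j$ has entropy, and integrals of $w$ and of the $W_i$, close to those of one of the two phases. By (B) and the covering principle there is $\lambda$ for which both kinds occur at every $\tau_j$. This gives (A2).
\end{proof}

The freedom to choose $Q_0'$ indefinite lets us remove the unwanted jumps.

\begin{lemma}\label{lem:remove}
Let $M$ be $k$-admissible, let $I\subset(0,\infty)\setminus\{\tau_1,\dots,\tau_k\}$ be compact, and let $\epsilon,\epsilon'>0$. Then $M$ has a $k$-admissible $\epsilon'$-successor all of whose jumps on $I$ are less than $\epsilon$.
\end{lemma}

\begin{proof}
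Put $\cN(f)=\sum_{\tau\in I}\lfloor J(\tau)/\epsilon\rfloor$, which is finite. Each $\tau\in I$ has a neighborhood across which $f'$ increases by less than $(\lfloor J(\tau)/\epsilon\rfloor+1)\epsilon$. The same is then true of every convex function sufficiently close to $f$ near $I$. Covering $I$ by finitely many such neighborhoods, we see that $\cN$ does not increase under a small uniform perturbation. It decreases if, in addition, no jump of size at least $\epsilon$ remains near some point of $I$ where $f$ had one. By induction it suffices, when $\cN>0$, to find arbitrarily good admissible successors with smaller $\cN$.

By (C) there is $\delta>0$ such that, for models near $M$, two phases at the same $\tau\in I$ whose entropies differ by at least $\epsilon$ are $\delta$-apart. So we may assume that $M$ satisfies the conclusion of Lemma \ref{lem:generic} for this $\delta$, and that $J(\tau')\ge\epsilon$ for some $\tau'\in I$. There are exactly two phases at $\tau'$. Let $\Delta$ be the difference of their values of $\mu(w)$, and put
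\[
Q_0'(w)=\det(w,\Delta)^2-\zeta|w|^2.
\]
Since $\Delta$ is not parallel to any $\Delta_j$, we can choose $\zeta>0$ with $Q_0'(\Delta_j)>0$ for all $j$. Choose $\gamma>0$ with $4\gamma<\zeta|\Delta|^2(\epsilon/\log d)^2$, and apply Lemma \ref{lem:keep}.

Fix a closed interval around $\tau'$ in which $f$ has no other jump of size at least $\epsilon$. Suppose that for infinitely many $L$ the resulting model has such a jump at a point $\tau_L$ of this interval. Then $\tau_L\to\tau'$, and there are maximizers $\mu_L,\mu_L'$ at $\tau_L$ whose entropies differ by at least $\epsilon$. Since entropy is affine, the value of their midpoint is the maximal value minus $\frac\eta4Q'(\mu_L(v)-\mu_L'(v))$. Hence
\[
Q'(\mu_L(v)-\mu_L'(v))\ge0.
\]
By Lemma \ref{lem:kac}(3), along a subsequence both measures converge, with their entropies, to mixtures of the two phases at $\tau'$. So $\mu_L(w)-\mu_L'(w)\to t\Delta$ with $|t|\ge\epsilon/\log d$. The left side above is then at most $4\gamma-\zeta t^2|\Delta|^2<0$ in the limit, a contradiction. Therefore $\cN$ decreases for large $L$.
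\end{proof}

To create a transition we shall arrange the states $\nu$ and $\iota\nu$ in periodic patterns. We must make sure that no pattern has mean zero, since this would destroy (A1). Call a model \emph{balanced} at $\tau$ if $|\mu(s)|<2|\nu(s)|$ for all $\mu,\nu\in E(\tau)$ with $\mu(w)=\nu(w)$. By (C) this is an open condition on $(M,\tau)$.

\begin{lemma}\label{lem:balance}
For every $\epsilon>0$, a $k$-admissible model has a regular $k$-admissible $\epsilon$-successor that is balanced on $[0,\tau_0]$ and has only one phase at $\tau_{k+1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:generic}, then Lemma \ref{lem:keep} with $Q'=s^2+|w|^2$, and then Lemma \ref{lem:generic} again. We may thus assume that $M$ is regular and $Q$ is convex. Choose $a>0$ such that $|\mu(s)|\ge a$ for all maximizers on $[0,\tau_0]$ of all models near $M$. In a pair that violates the balance condition, the values of $\mu(s)^2$ differ by at least $3a^2$.

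We first treat $\tau=0$. Fix an integer $m>1/a^2$. Let $\theta$ range over the multiples of $1/(4m)$ in $[0,1/4]$, and let $N$ be large and $\gamma>0$ small. Add to $F_\tau$ the term $\gamma\Xi_\theta$, where
\[
\Xi_\theta(\mu)=-\mu\{x_0\ne x_N\}-\theta\Cov_\mu(s_0,s_N).
\]
This defines a model near $M$. By Lemma \ref{lem:tune} it becomes admissible after adding $\lambda_\theta\cdot W$, where $\lambda_\theta\to0$ as $\gamma\to0$.

Let $\nu_j^\pm\in E_j^\pm$. Up to $\iota$, the new model has maximizers at $\tau_j$ that tend to each of these two measures. So for both signs its maximal value is
\[
f(\tau_j)+\lambda_\theta\cdot\nu_j^\pm(W)+\gamma\,\Xi_\theta(\nu_j^\pm)+o(\gamma+|\lambda_\theta|).
\]
Subtract these two expressions. By (A2) the matrix $(\nu_j^+-\nu_j^-)(W_i)$ is diagonally dominant, and so invertible. Hence $\lambda_\theta/\gamma$ has a limit as $\gamma\to0$. The limit depends on $\theta$ only through the terms $\theta\Cov_{\nu_j^\pm}(s_0,s_N)$, which tend to zero as $N\to\infty$. Taking first $N$ large and then $\gamma$ small, we obtain
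\begin{equation}\label{eq:flat}
\|(\lambda_\theta-\lambda_{\theta'})\cdot W\|\le\gamma a^2/(8m)\qquad\text{for all }\theta,\theta'.
\end{equation}

Put $\Upsilon(\mu)=\mu(s)^2-\mu(s^2)\in[-1,0]$ and $\Gamma_\theta(\mu)=F_0(\mu)+\lambda_\theta\cdot\mu(W)+\gamma\theta\Upsilon(\mu)$. At $\tau=0$ the new functional is
\[
\Gamma_\theta(\mu)-\gamma\,\mu\Big(\mathbf 1_{\{x_0\ne x_N\}}-\tfrac\theta2(s_0-s_N)^2\Big).
\]
The subtracted term is nonnegative and vanishes on points of period $N$. The function $\Gamma_\theta$ is a convex function of the distribution of words of some length $n_0$ that does not depend on $N$. It therefore attains its maximum at a periodic orbit of period at most $d^{n_0}$. We take $N$ divisible by all these periods. Then every maximizer at $\tau=0$ maximizes $\Gamma_\theta$.

Let $\mu,\mu'$ be maximizers for consecutive values $\theta<\theta'$. Adding the inequalities $\Gamma_\theta(\mu)\ge\Gamma_\theta(\mu')$ and $\Gamma_{\theta'}(\mu')\ge\Gamma_{\theta'}(\mu)$ and using \eqref{eq:flat}, we get $\Upsilon(\mu')\ge\Upsilon(\mu)-a^2$. Now $\mu(s^2)$ is determined by $\mu(w)$. So if none of these models were balanced at $0$, each would have two maximizers whose values of $\Upsilon$ differ by at least $3a^2$. The largest value of $\Upsilon$ on the maximizers would then grow by at least $2a^2$ at each of the $m$ steps, which is impossible.

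We have found an admissible model, arbitrarily close to $M$, that is balanced at $0$. The regular model $M$ is balanced at $\tau_1,\dots,\tau_k$, and hence so is the new one. By openness, all models near the new one are balanced on $[0,\tau_0]$ outside a compact set $I\subset(0,\tau_0]\setminus\{\tau_1,\dots,\tau_k\}$. Lemma \ref{lem:generic}, with this $I$, with $\delta=3a^2$ and with $\tau_*=\tau_{k+1}$, completes the proof.
\end{proof}

\begin{lemma}\label{lem:create}
For every $\epsilon>0$, a $k$-admissible model has a $(k+1)$-admissible $\epsilon$-successor, for some choice of $W_{k+1}$ and $\delta_{k+1}>0$.
\end{lemma}

\begin{proof}
We may assume that $M$ satisfies the conclusion of Lemma \ref{lem:balance}. Put
\[
\sigma=A_Ls+(A_Ls)\circ T^{L^2}+(A_Ls)\circ T^{2L^2}.
\]
Then $\sigma^2\in\cB$ and $\|\sigma^2\|\le9$. In \eqref{eq:step} take $Q'=9s^2+|w|^2$ and $U=(\lambda_*-1)\sigma^2$, with an additional parameter $|\lambda_*|\le L^{-1/8}$. Since $\mu(\sigma)=3\mu(s)$, the functional to be maximized is
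\[
\tilde F_\tau(\mu)=H_\tau(\mu)+\eta\big[\lambda\cdot\mu(W)+|\mu(w)|^2-\Var_\mu\sigma+\lambda_*\mu(\sigma^2)\big].
\]

Let $\tau\le\tau_0$, and let $\nu_0$ maximize $\Gamma(\nu)=F_\tau(\nu)+\eta[\lambda\cdot\nu(W)+|\nu(w)|^2]$. We have $|\mu(w)|^2=\mu(|A_Lw|^2)-\Var_\mu(A_Lw)$. So Lemma \ref{lem:kac}(1) gives, for every $\mu$,
\[
\tilde F_\tau(\mu)\le\Gamma(\nu_0)+\eta\big[\lambda_*\mu(\sigma^2)-\Var_\mu(A_Lw)-\Var_\mu\sigma\big]+O(L^{-1/2}).
\]

We use two test measures. The first is $\mu^{(3)}=\nu_0^L$. For the second, $\mu^{(1)}$, concatenate independent words of length $L^2$ drawn in turn from $\nu_0^L$, $\nu_0^L$ and $\iota\nu_0^L$, and average over the shifts. Compared with $\nu_0^L$, this does not decrease the entropy, and it changes the integrals of $\Phi^L$, $W$ and $w$ by $O(1/L)$. Under $\mu^{(1)}$, the three windows in $\sigma$ lie in three consecutive words, except with probability $O(1/L)$. So for $m=1,3$, under $\mu^{(m)}$ the function $\sigma$ has mean $m\nu_0(s)+O(L^{-1/2})$ and variance $O(L^{-1/2})$. It follows that
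\[
\tilde F_\tau(\mu^{(m)})\ge\Gamma(\nu_0)+\eta\lambda_*m^2\nu_0(s)^2-O(L^{-1/2}).
\]
Hence every maximizer $\mu$ satisfies
\begin{equation}\label{eq:var}
\Var_\mu(A_Lw)+\Var_\mu\sigma\le\lambda_*\big(\mu(\sigma^2)-m^2\nu_0(s)^2\big)+O(L^{-1/4}),\qquad m=1,3.
\end{equation}
In particular both variances tend to zero.

Take maximizers $\mu_L$ at temperatures $\tau_L\to\tau\le\tau_0$. Pass to a subsequence along which the three vectors $(A_Lv)\circ T^{iL^2}$, $i=0,1,2$, converge jointly in distribution. By Lemma \ref{lem:kac}, each limit is almost surely of the form $\nu(v)$ with $\nu\in E(\tau)$. By \eqref{eq:var}, their $w$-components all equal one constant, and the sum of their $s$-components is the constant $\lim3\mu_L(s)$. Since $M$ is balanced, the absolute value of each $s$-component is less than the sum of the other two absolute values. So the constant is not zero. This proves (A1) for large $L$ and all values of the parameters.

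At $\tau_j$ with $j\le k$, the constancy of $w$ and $\Delta_j\ne0$ show that $\pi$ is carried by $E_j^-$ or by $E_j^+$. So, as in Lemma \ref{lem:keep}, the maximizers are of two kinds, and (B) tells us which kind occurs on the faces $\lambda_j=\pm\rho$.

At $\tau_{k+1}$ there is only one phase, on which $|\nu(s)|=a_*>0$, say. The limit of $\sigma$ is then a constant of absolute value $a_*$ or $3a_*$. So for large $L$ each maximizer has $\mu(\sigma^2)$ close to $a_*^2$ or to $9a_*^2$. Also $\nu_0(s)^2\to a_*^2$ by (C). If $\lambda_*=L^{-1/8}$, then \eqref{eq:var} with $m=3$ allows only the second alternative. If $\lambda_*=-L^{-1/8}$, then \eqref{eq:var} with $m=1$ allows only the first.

The covering principle now gives $(\lambda,\lambda_*)$ for which both kinds of maximizers occur at each of $\tau_1,\dots,\tau_{k+1}$. Put $W_{k+1}=\zeta\sigma^2$, where $\zeta>0$ does not depend on $L$ and $9\zeta$ is less than the margin in (A2) for $M$. For large $L$ the inequalities of (A2) at $\tau_1,\dots,\tau_k$ still hold. At $\tau_{k+1}$, the integrals of $W_{k+1}$ for the two kinds differ by $8\zeta a_*^2+o(1)$, while those of $W_1,\dots,W_k$ differ by $o(1)$. So the model is $(k+1)$-admissible with $\delta_{k+1}=-1$.

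Finally, Lemma \ref{lem:generic} makes it regular. We let $\delta_{k+1}$ be half the difference of the two entropies at $\tau_{k+1}$.
\end{proof}

It remains to iterate these steps and pass to the limit.

\begin{proof}[Proof of Theorem \ref{main}]
The model $M_0=(0,Cs^2)$ with $C>\tau_0\log d$ is $0$-admissible. Indeed, the fixed point $1^\infty$ has value $C$, while a measure with $\mu(s)=0$ has value at most $\tau_0\log d$ on $[0,\tau_0]$.

Let $k_n=\min(n,|S|)$. Choose $\rho_n\downarrow0$ so that $2\rho_n$ is less than the distance between any two of $\tau_1,\dots,\tau_{k_{n+1}}$, and put
\[
I_n=\{\tau\in[1/n,n]:|\tau-\tau_j|\ge\rho_n\text{ for }1\le j\le k_n\}.
\]

Given $M_{n-1}$ and $\epsilon_n>0$, we construct $M_n=(\Phi_n,Q_n)$ in three steps. First we apply Lemmas \ref{lem:generic} and \ref{lem:keep}, with $Q'=s^2+|w|^2$, to make the quadratic form small. Next we apply Lemma \ref{lem:create} if $k_n>k_{n-1}$. Finally we apply Lemma \ref{lem:remove}. The result is a $k_n$-admissible $\epsilon_n$-successor of $M_{n-1}$ with $\|Q_n\|<\epsilon_n$, whose free energy $f_n$ has all its jumps on $I_n$ less than $1/n$.

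As in the proof of Lemma \ref{lem:remove}, this last property is shared by every convex function sufficiently close to $f_n$ on $[0,n+1]$. We choose the numbers $\epsilon_n<2^{-n}$ inductively, so small that the limit $f=\lim f_n$ is this close to every $f_n$.

We have $\|\Phi_n-\Phi_{n-1}\|<\|Q_{n-1}\|+\epsilon_n$, which is summable. So $\Phi_n$ converges in norm to a summable interaction of order $r$, with potential $\phi$. Since $Q_n\to0$, we get $f(\tau)=\tau P_{\rm top}(\phi/\tau)$ for $\tau>0$. Hence $\phi$ has a phase transition at $1/\tau$ if and only if $f$ has a nonzero jump at $\tau$.

For large $n$ the jump of $f_n$ at $\tau_j$ exceeds $\delta_j$. By convexity, the jump of $f$ at $\tau_j$ is at least $\delta_j>0$.

Now let $\tau>0$ be such that $1/\tau\notin S$. We claim that $\tau\in I_n$ for infinitely many $n$. Otherwise, for every large $n$ there is $j(n)\le k_n$ with $|\tau-\tau_{j(n)}|<\rho_n$. Then $|\tau_{j(n)}-\tau_{j(n+1)}|<2\rho_n$, so $j(n)$ is eventually equal to a constant $j$. This gives $\tau=\tau_j$, a contradiction. Thus the jump of $f$ at $\tau$ is less than $1/n$ for infinitely many $n$, and so it is zero.
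\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{main} shows that (i) implies (ii). Conversely, a convex function has at most countably many points of non-differentiability. The equilibrium states of a summable interaction are its invariant Gibbs measures \cite{Ru2}. By Dobrushin's uniqueness theorem in the form given in \cite{Si}, there is only one Gibbs measure when $\beta r(r-1)\|\Phi\|<1$. So there is no phase transition for small $\beta$.
\end{proof}

We end with two consequences. The first collects what the general theory of Gibbs measures says about our potentials.

\begin{corollary}\label{cor:gibbs}
Let $S$ be as in Theorem \ref{main} and nonempty, and let $\phi$ be the potential constructed there. Then every equilibrium state of every $\beta\phi$ is a fully supported Gibbs measure. The pressure function is analytic near $\beta=0$ and is strictly convex. In particular $\phi$ has no freezing phase transition.
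\end{corollary}

\begin{proof}
Gibbs measures of summable interactions on a full shift have full support \cite{Ru2}. For interactions of bounded order the pressure is analytic at high temperature \cite{I2}. By \cite{GR}, the pressure function of a summable interaction is either strictly convex or affine, and it is not affine because $S\ne\emptyset$.
\end{proof}

\begin{corollary}
The Main Theorem also holds for the full shift $\cA^{\bZ^n}$, for every $n\ge1$.
\end{corollary}

\begin{proof}
The proof that (ii) implies (i) does not depend on the dimension. For the other direction, let the interaction of Theorem \ref{main} act along each line parallel to the first coordinate axis. The partition function of a box is a product over these lines, so the pressure function is unchanged.
\end{proof}

\end{document}
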